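\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=27mm]{geometry}
\usepackage[font=small,labelfont=bf,labelsep=period]{caption}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Pa}{\mathcal P}
\newcommand{\Ptw}[1]{\mathcal P^\Phi_{#1}}
\newcommand{\Sy}{\mathcal S}
\newcommand{\Al}{\mathcal A}
\newcommand{\rH}{\mathrel{\mathscr H}}
\newcommand{\rL}{\mathrel{\mathscr L}}
\newcommand{\rR}{\mathrel{\mathscr R}}
\newcommand{\rk}{\mathrel{\kappa}}
\newcommand{\rkq}[1]{\mathrel{\kappa_{#1}}}
\newcommand{\muup}{\mu^\uparrow}
\newcommand{\mudown}{\mu^\downarrow}
\newcommand{\thx}{\theta^{\mathsf x}}
\newcommand{\cg}{\mathsf{cg}}
\newcommand{\cgx}{\mathsf{cgx}}
\newcommand{\wU}{\widetilde U}
\newcommand{\wV}{\widetilde V}
\newcommand{\wE}{\widetilde E}
\newcommand{\ol}{\overline}
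\newcommand{\wh}{\widehat}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newenvironment{parts}{\begin{enumerate}[label=\textup{(\roman*)},leftmargin=10mm,itemsep=1pt]}{\end{enumerate}}

\begin{document}

\title{A local approach to congruences of twisted partition monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
East and Ru\v{s}kuc classified the congruences of the twisted partition monoid $\Ptw n$ by means of so-called C-pairs. We give a short, self-contained proof of their theorem, for all $n\geq1$. After extending a congruence to the twisted partition category, we show that it is determined by its restrictions to the commutative monoid $\Ptw1$ and the direct products $\N\times\Sy_q$, by the ideal that it collapses, and by four binary choices. The row types and the exceptional congruences of East and Ru\v{s}kuc then come from listing the congruences of these small monoids. The classification for the untwisted monoid is not used. For $n\geq2$, inclusion of congruences becomes componentwise inclusion of the local data.
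\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The partition algebras of Jones \cite{Jones} and Martin \cite{Martin} are spanned by diagrams, which are multiplied by stacking. Each component that becomes trapped between the two factors is replaced by a scalar. If these floating components are discarded, one obtains the finite partition monoid $\Pa_n$. If they are counted, one obtains the infinite twisted partition monoid $\Ptw n$. See \cite{Wilcox} for the connection with twisted semigroup algebras, and \cite{EGMR} for twisted products of monoids in general.

East, Mitchell, Ru\v{s}kuc and Torpey \cite{EMRT} found the congruences of $\Pa_n$, and their methods were extended to categories in \cite{ERcat}. The congruences of $\Ptw n$ were classified by East and Ru\v{s}kuc \cite{ER}, who went on to study the resulting lattice in \cite{ERprop}. In their description a congruence is encoded by a \emph{C-pair}: a chain of congruences on $\N$, and an infinite matrix whose rows come in ten types. Every C-pair gives a congruence, and certain exceptional ones give a second. The proof in \cite{ER}, which is the only one we know of, takes the classification for $\Pa_n$ as an input. It checks compatibility for each of nine defining clauses, and it establishes the converse through more than thirty lemmas on $\mathscr D$-classes and pairs of $\mathscr D$-classes.

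The purpose of this article is to give a simpler proof of the same theorem. It rests on three observations.
\begin{itemize}[itemsep=1pt]
\item A congruence on $\Ptw n$ extends formally to rectangular diagrams of all sizes. Every diagram is a product $xgy^*$, where the half-diagrams $x$ and $y$ have left inverses, and $g$ lies in $\Ptw1$ or in $\N\times\Sy_q$. Thus the outer factors can be cancelled.
\item Ranks $0$ and $1$, which account for most of the complexity, can be treated together. They are governed by the commutative monoid $\Ptw1$, generated by $s$ and $t$ with $s^2=ts$, and by the three half-diagrams on two points. In \cite{ER} the case $n=1$ is a degenerate consequence of the general theorem. Here it is the source of all seven types for the two bottom rows.
\item In higher ranks, half-diagrams are separated by colourings, which never create floating components. A related pair with different outer factors then forces a central element $t^i$ to be related to a singular diagram, and centrality makes it collapse.
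\end{itemize}
This leads to a description of the congruences by \emph{local systems} (Theorem \ref{thm:local}), in which no row types appear. The theorem of East and Ru\v{s}kuc (Theorem \ref{thm:main}) follows on listing the congruences of $\Ptw1$ and $\N\times\Sy_q$. Beyond the definitions, we use only the congruences of $\N$ and the normal subgroups of $\Sy_q$.

Several ingredients have precedents. Factorisation through half-diagrams underlies the cellular structure of partition algebras \cite{Xi,Wilcox}, and the twisted partition category is studied in \cite{EJK}. Describing a congruence by a middle congruence and two outer equivalences is modelled on the linked triples for Rees matrix semigroups \cite[Section 3.5]{Howie}. The strategy of separating two elements and then collapsing an ideal goes back to Mal'cev \cite{Malcev}, and is central to \cite{EMRT,ERcat,ER}. From \cite{ER} we take the chain of congruences on $\N$, multiplication by one- and two-block test partitions, and the observation that exceptional congruences come from the centre of a quotient of $\Sy_q$. No result of these works is needed in the proofs.

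Section \ref{sec:prelim} sets up diagrams and their factorisations, and Section \ref{sec:main} states the two theorems. The two directions of Theorem \ref{thm:local} are proved in Sections \ref{sec:I} and \ref{sec:II}. Section \ref{sec:dict} deduces Theorem~\ref{thm:main}, and Section \ref{sec:incl} records a consequence for the inclusion ordering.

\section{Preliminaries}\label{sec:prelim}

We fix notation in Subsections \ref{sub:N} and \ref{sub:cat}, introduce the factorisations in Subsection \ref{sub:frames}, and attach three ideals to a congruence on $\Ptw1$ in Subsection \ref{sub:C}.

\subsection{Monoids and congruences}\label{sub:N}

A subset of a monoid is \emph{saturated} by a congruence if it is a union of classes. Ideals may be empty. Let $\N=\{0,1,2,\dots\}$ under addition. A non-trivial congruence on $\N$ has the form $\theta=(m,m+d)^\sharp$ with $d\geq1$; this relates distinct $i$ and $j$ exactly when $i,j\geq m$ and $i\equiv j\pmod d$. We write $\min\theta=m$ and $\per\theta=d$. Both parameters are $\infty$ for the trivial congruence.

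\subsection{The twisted partition category}\label{sub:cat}

For $k,l\geq1$ let $\mathbf k=\{1,\dots,k\}$, and let $\Pa_{k,l}$ consist of the set partitions of $\mathbf k\cup\{1',\dots,l'\}$. Undashed vertices are \emph{upper}, and dashed ones are \emph{lower}. A block with vertices of both kinds is a \emph{transversal}, and the \emph{rank} is the number of transversals. A \emph{diagram} is a symbol $t^i\alpha$ with $i\in\N$ and $\alpha\in\Pa_{k,l}$; its rank is that of $\alpha$. These diagrams form the set $\Ptw{k,l}$, and two members of the same set $\Ptw{k,l}$ are \emph{parallel}. We identify $\alpha$ with $t^0\alpha$.

Given $\alpha\in\Pa_{k,l}$ and $\beta\in\Pa_{l,p}$, glue the lower vertices of $\alpha$ to the upper vertices of $\beta$. The connected components induce a partition $\gamma\in\Pa_{k,p}$ of the outer vertices. The components with no outer vertex are \emph{floating}, and their number is $\Phi(\alpha,\beta)$. Put
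\[
(t^i\alpha)(t^j\beta)=t^{\,i+j+\Phi(\alpha,\beta)}\gamma .
\]
\emph{All products in this article are taken in this twisted sense.} The product is associative, since either bracketing of three factors counts the floating components of the triple stack (cf.~\cite[Lemma 4.1]{FL}). The rank of a product is at most the rank of each factor. Reflection in a horizontal line gives a product-reversing involution $a\mapsto a^*$, and ``dually'' refers to this involution.

The \emph{twisted partition monoid} is $\Ptw n=\Ptw{n,n}$; our $t^i\alpha$ is the pair $(i,\alpha)$ of \cite{ER}. A permutation $\pi\in\Sy_q$ is identified with the partition with blocks $\{h,(h\pi)'\}$. We abbreviate $t^i\id_q$ to $t^i$ when $q$ is clear; powers of $t$ commute with all diagrams. Two kinds of monoid will be important:
\[
G_q=\{t^i\pi:i\in\N,\ \pi\in\Sy_q\}\cong\N\times\Sy_q
\qquad\text{and}\qquad
C=\Ptw1=\{t^i,\ t^is:i\in\N\}.
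\]
Here $s=\{\{1\},\{1'\}\}$. The monoid $C$ is commutative, and $s^2=ts$.

The \emph{kernel} and \emph{cokernel} of $\alpha\in\Pa_{n,n}$ are the partitions that it induces on its upper and lower vertices. Let $\wh\alpha$ be the partition of rank $0$ with the same kernel and cokernel. Write $\alpha\rR\beta$ if $\alpha$ and $\beta$ have the same kernel, and the same upper vertices lie in transversals. Define $\mathscr L$ dually, and let $\mathscr H=\mathscr R\cap\mathscr L$. (These are Green's relations on $\Pa_n$ \cite{Wilcox,FL}.) If $\alpha\rH\beta$ have rank $q$, their transversals are $A_h\cup B_h'$ and $A_h\cup B_{h\pi}'$ $(1\leq h\leq q)$, respectively, for some $\pi\in\Sy_q$. This permutation is defined up to conjugacy, and is denoted $\partial(\alpha,\beta)$.

\subsection{Frames and colourings}\label{sub:frames}

A \emph{frame} of \emph{width} $q\geq1$ is a partition $x\in\Pa_{k,q}$ of rank $q$. It amounts to a set partition $\ol x$ of $\mathbf k$ with $q$ distinct \emph{marked} blocks $A_1,\dots,A_q$, where $A_h$ is joined to $h'$. The frame is \emph{standard} if $\min A_1<\dots<\min A_q$. A product $xu$ of frames is a frame, whose underlying partition is obtained from $\ol x$ by merging marked blocks as prescribed by $\ol u$. Reading off the upper and lower halves of a diagram gives the following.

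\begin{lemma}\label{la:fact}
\begin{parts}
\item A diagram of rank $q\geq1$ is uniquely of the form $xgy^*$, with $x,y$ standard frames of width $q$ and $g\in G_q$. Two elements $t^i\alpha,t^j\beta\in\Ptw n$ of rank $q$ have the same frames if and only if $\alpha\rH\beta$. Their middle factors are then $t^i\pi$ and $t^j\tau$, with $\pi^{-1}\tau$ conjugate to $\partial(\alpha,\beta)$.
\item A diagram $t^i\alpha$ of rank at most $1$ has the form $xcy^*$, with $x,y$ frames of width $1$ and $c\in C$. The \emph{core} $c$ is $t^i$ in rank $1$, and $t^is$ in rank $0$. The partitions $\ol x$ and $\ol y$ are the kernel and cokernel of $\alpha$. In rank $0$ the marked blocks may be chosen freely.\qed
\end{parts}
\end{lemma}

A \emph{$q$-colouring} of $\mathbf k$ is a surjection $f:\mathbf k\to\mathbf q$. We view it as the partition in $\Pa_{q,k}$ that joins each upper vertex $h$ to all the lower vertices of colour $h$. A product $f\alpha$ has no floating components, because each middle vertex is joined to the top. We say that $f$ \emph{fits} a frame $x\in\Pa_{k,q}$ if it is constant on each block of $\ol x$, and gives different colours to the marked blocks.

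\begin{lemma}\label{la:colour}
Let $x\in\Pa_{k,q}$ be a frame.
\begin{parts}
\item If a $q$-colouring $f$ fits $x$, then $fx\in\Sy_q$; otherwise $\rank(fx)<q$. Moreover, $x$ has a left inverse.
\item If $q\geq2$ and $x$ is standard, then $x$ is determined by the set of colourings that fit it.
\end{parts}
\end{lemma}

\begin{proof}
(i) If $f$ fits $x$, then $fx$ joins $h'$ to the colour of $A_h$, and is a permutation. It is the identity when each $A_h$ has colour $h$. If $f$ does not fit $x$, then $fx$ joins two upper vertices or two lower vertices.

(ii) Unmarked blocks can be coloured freely. So two points share a block of $\ol x$ if and only if every fitting colouring gives them the same colour. A block is unmarked if and only if two fitting colourings differ on that block alone.
\end{proof}

We write $v\in\Pa_{k,1}$ for the frame with a single block, whatever the value of $k$. Then $v^*$ is the constant colouring, so $v^*x=1$ for \emph{every} frame $x\in\Pa_{k,1}$. There are three frames in $\Pa_{2,1}$:
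\[
u_0=\{\{1,2,1'\}\},\qquad u_1=\{\{1,1'\},\{2\}\},\qquad u_2=\{\{2,1'\},\{1\}\}.
\]
Left multiplication by the transposition fixes $u_0$ and interchanges $u_1$ and $u_2$. Also
\begin{equation}\label{eq:u}
u_1^*u_0=1,\qquad u_1^*u_1=t,\qquad u_1^*u_2=s,\qquad u_1s=u_2s.
\end{equation}

\subsection{Three ideals of $C$}\label{sub:C}

For a congruence $\kappa$ on $C$, define
\[
O=\{c:c\rk tc\rk sc\},\qquad K=\{c:c\rk sc'\text{ for some }c'\in C\},\qquad K^+=\{c:tc\rk sc\}.
\]

\begin{lemma}\label{la:K}
These sets are saturated ideals of $C$, and $O\subseteq K\subseteq K^+$. The set $O$ is empty or a single class, and $K^+\setminus K$ is empty or consists of a single power of $t$.
\end{lemma}

\begin{proof}
The first sentence follows from commutativity and $ts=s^2$. If $c\in O$, then $c\rk gc$ for all $g\in C$, as $t$ and $s$ generate $C$. So $c\rk cc'\rk c'$ for $c,c'\in O$. Finally, $sC\subseteq K$, and if $t^j\in K^+$ then $t^{j+1}\rk t^js$, so that all higher powers of $t$ lie in $K$.
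\end{proof}

\section{C-pairs, local systems and the statement of the main result}\label{sec:main}

Fix $n\geq1$. Subsection \ref{sub:Cpairs} recalls the classification from \cite[Section 3]{ER}, in a compressed notation. Subsection \ref{sub:local} gives the local version through which we prove it. The definitions in Subsection \ref{sub:Cpairs} are not needed again until Section \ref{sec:dict}.

\subsection{C-pairs and their congruences}\label{sub:Cpairs}

\begin{defn}[\bf C-pair]\label{de:Cpair}
A \emph{C-pair} $(\Theta,M)$ consists of a chain $\Theta=(\theta_0\supseteq\dots\supseteq\theta_n)$ of congruences on $\N$, and a matrix of symbols $M=(M_{qi})$ with $0\leq q\leq n$ and $i\in\N$. Writing $m_q=\min\theta_q$, the requirements are as follows.
\begin{itemize}[itemsep=1pt]
\item Rows $0$ and $1$ are as in one line of Table \ref{tab:RT}.
\item Row $q\geq2$ is a sequence $N_0\leq N_1\leq\cdots$ of normal subgroups of $\Sy_q$, constant from position $m_q$ on (types RT8 and RT9). If $\per\theta_q=1$, the entries from position $m_q$ on may instead all be $R$ (type RT10). The trivial subgroup is written $\Delta$.
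\item[(V1)] If $q\geq2$ and $M_{qi}$ is a non-trivial subgroup, then $M_{q-1,i}\in\{\mu,\lambda,\rho,R\}$.
\item[(V2)] If $q\geq2$ and $M_{qi}=R$, then $M_{q-1,i}=R$.
\end{itemize}
\end{defn}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|}
\hline
Type & Conditions & Row $0$ & Row $1$\\ \hline
RT1 & none & $\Delta^\infty$ & $\Delta^\infty$\\
RT2 & $m=l=\infty$, \ $p\in\N$ & $\Delta^p\,\mu^\infty$ & $\Delta^p\,\zeta\,\mu^\infty$\\
RT3 & $\per\theta_0=1$, \ $\xi\neq\mu$ & $\Delta^m\,\xi^\infty$ & $\Delta^\infty$\\ \hline
RT4 & $l=m$ & $\Delta^m\,\xi^\infty$ & $\Delta^m\,\xi^\infty$\\
RT5 & $l=m+1$, \ $0\leq p<m$ & $\Delta^p\,\mu^{m-p}\,\xi^\infty$ & $\Delta^p\,\zeta\,\mu^{m-p}\,\xi^\infty$\\
RT6 & $l>m$ & $\Delta^m\,\xi^\infty$ & $\Delta^{l-1}\,\zeta\,\xi^\infty$\\
RT7 & $l-1>m>0$, \ $l-1\equiv m\pmod d$ & $\Delta^{m-1}\,\mu\,\xi^\infty$ & $\Delta^{l-1}\,\mu\,\xi^\infty$\\ \hline
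\end{tabular}
\caption{Rows $0$ and $1$, with exponents denoting repetition. Here $m=m_0$, $l=m_1$, $\zeta\in\{\Delta,\muup,\mudown,\mu\}$ and $\xi\in\{\mu,\lambda,\rho,R\}$. In RT4--RT7, $\theta_0$ and $\theta_1$ have the same finite period $d$, and $\xi=\mu$ if $d>1$.}
\label{tab:RT}
\end{table}

\begin{defn}[\bf The relation of a C-pair]\label{de:cg}
Let $t^i\alpha,t^j\beta\in\Ptw n$ have ranks $q$ and $r$. They are related by $\cg(\Theta,M)$ if $M_{qi}=M_{rj}$, and the condition attached to this common symbol holds:
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{cl}
$R$ & no further condition;\\
$\Delta$ & $\alpha=\beta$ and $(i,j)\in\theta_q$;\\
$N\unlhd\Sy_q$ & $\alpha\rH\beta$, $\partial(\alpha,\beta)\in N$ and $(i,j)\in\theta_q$;\\
$\lambda$, $\rho$ & $\wh\alpha\rL\wh\beta$, respectively $\wh\alpha\rR\wh\beta$;\\
$\mudown$, $\muup$ & $\wh\alpha=\wh\beta$, and $\alpha\rL\beta$, respectively $\alpha\rR\beta$;\\
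$\mu$ & $\wh\alpha=\wh\beta$, and either $q=r$ and $(i,j)\in\theta_q$,\\
 & or else $q\neq r$, $(i+r,j+q)\in\theta_0$ and $[\,i<m_q\Leftrightarrow j<m_r\,]$.
\end{tabular}
\end{center}
\end{defn}

\begin{defn}[\bf Exceptional C-pair]\label{de:exc}
Row $q\geq2$ of a C-pair is \emph{exceptional} if $\theta_q=(m_q,m_q+2d)^\sharp$ for some $d\geq1$, and $M_{q,m_q}=\Al_q$ (where $\Al_2=\Delta$). For $q=2$ we also require
\[
M_{1,m_2}\in\{\mu,\lambda,\rho,R\}\qquad\text{and}\qquad\thx_2\subseteq\theta_1,
\]
where $\thx_q=(m_q,m_q+d)^\sharp$. The C-pair is \emph{exceptional} if it has such a row. Then $\cgx(\Theta,M)$ is obtained by adding to $\cg(\Theta,M)$ all pairs $(t^i\alpha,t^j\beta)$ of rank $q$ for which $(i,j)\in\thx_q\setminus\theta_q$, $\alpha\rH\beta$ and $\partial(\alpha,\beta)$ is odd.
\end{defn}

There is at most one exceptional row. For if row $q\geq3$ is exceptional, then rows $2,\dots,q-1$ contain $R$ by (V1) and (V2), so their periods are $1$.

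\begin{thm}[{East and Ru\v{s}kuc \cite[Theorem 3.16]{ER}}]\label{thm:main}
Let $n\geq1$. A relation on $\Ptw n$ is a congruence if and only if it is $\cg(\Theta,M)$ for a C-pair $(\Theta,M)$, or $\cgx(\Theta,M)$ for an exceptional C-pair $(\Theta,M)$.
\end{thm}

\subsection{Local systems}\label{sub:local}

\begin{defn}[\bf Local system]\label{de:sys}
A \emph{local system} $\Sigma$ has the following components:
\begin{itemize}[itemsep=1pt]
\item a congruence $\kappa_1$ on $C$, and sets $U,\wU\in\{K,K^+\}$ and $V,\wV\in\{\varnothing,O\}$, where $O,K,K^+$ are formed from $\kappa_1$;
\item for $2\leq q\leq n$, a congruence $\kappa_q$ on $G_q$ and a set $Z_q\subseteq\N$, such that $\{t^i\pi:i\in Z_q,\ \pi\in\Sy_q\}$ is empty, or is both an ideal of $G_q$ and a $\kappa_q$-class.
\end{itemize}
From these we define
\begin{gather*}
\theta_0=\{(i,j):t^is\rkq1t^js\},\qquad \theta_q=\{(i,j):t^i\rkq qt^j\}\quad(q\geq1),\\
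Z_0=\{i:t^is\in V\cap\wV\},\qquad Z_1=\{i:t^i\in V\cap\wV\}.
\end{gather*}
Multiplication by $s$ gives $\theta_1\subseteq\theta_0$ and $Z_1\subseteq Z_0$. For $2\leq q\leq n$ we require:
\begin{enumerate}[label=\textup{(S\arabic*)},leftmargin=12mm,itemsep=1pt]
\item $\theta_q\subseteq\theta_{q-1}$ and $Z_q\subseteq Z_{q-1}$.
\item Suppose $t^i\pi\rkq qt^j\tau$ with $\pi\neq\tau$. If $q\geq3$, then $i\in Z_{q-1}$. If $q=2$, then $(i,j)\in\theta_1$ and $t^i\in U\cap\wU$.
\end{enumerate}
\end{defn}

The sets $U$ and $V$ say how far the left frame of a diagram with core $c$ may be changed. For parallel frames $x,x'$ of width $1$, put
\begin{equation}\label{eq:E}
(x,x')\in E_c\quad\Longleftrightarrow\quad x=x',\quad\text{or}\quad c\in U\text{ and }\ol x=\ol{x'},\quad\text{or}\quad c\in V.
\end{equation}
Define $\wE_c$ in the same way from $\wU$ and $\wV$. By Lemma \ref{la:K}, these equivalences depend only on the $\kappa_1$-class of $c$, and they can only grow when $c$ is replaced by a multiple.

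\begin{defn}[\bf The relation of a local system]\label{de:sigma}
Let $I=\{t^i\alpha\in\Ptw n:i\in Z_{\rank\alpha}\}$. Elements $a,b\in\Ptw n$ are related by $\sigma_\Sigma$ if one of the following holds:
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=12mm,itemsep=1pt]
\item $a,b\in I$;
\item $a=xcy^*$ and $b=x'c'y'^*$ have rank at most $1$, with $c\rkq1c'$, $(x,x')\in E_c$ and $(y,y')\in\wE_c$;
\item $a=xgy^*$ and $b=xg'y^*$, where $x,y$ are standard frames of width $q\geq2$ and $g\rkq qg'$.
\end{enumerate}
\end{defn}

The choice of marked blocks in rank $0$ does not affect (R2), because $K\subseteq U\cap\wU$.

\begin{exa}
Let $\kappa_1$ be generated by the pair $(s,t)$, so that its classes are $\{1\}$ and the sets $\{t^is,t^{i+1}\}$. Take $U=\wU=K^+=C$, with $V$, $\wV$ and $Z_2,\dots,Z_n$ empty, and $\kappa_2,\dots,\kappa_n$ trivial. Distinct elements $t^i\alpha$ and $t^j\beta$ are then related when both have rank at most $1$, $\wh\alpha=\wh\beta$, and $i-\rank\alpha=j-\rank\beta$. This is the congruence of \cite[Example 3.5]{ER}.
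\end{exa}

\begin{thm}\label{thm:local}
Let $n\geq1$. A relation on $\Ptw n$ is a congruence if and only if it is $\sigma_\Sigma$ for a local system $\Sigma$.
\end{thm}

The two implications are Propositions \ref{pr:I} and \ref{pr:II}.

\section{Local systems give congruences}\label{sec:I}

This section proves the first half of Theorem \ref{thm:local}.

\begin{prop}\label{pr:I}
For every local system $\Sigma$, the relation $\sigma_\Sigma$ is a congruence on $\Ptw n$.
\end{prop}

\begin{proof}
Rule (R2) defines an equivalence on the elements of rank at most $1$, and (R3) defines one on the remaining elements. The set $I$ is a union of classes of these equivalences, so $\sigma_\Sigma$ is an equivalence. Each $Z_q$ is closed upwards and $Z_0\supseteq\dots\supseteq Z_n$, so $I$ is an ideal.

The definitions are self-dual, so it is enough to show that $(za,zb)\in\sigma_\Sigma$ for $(a,b)\in\sigma_\Sigma$ and $z\in\Ptw n$. This is clear for (R1).

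\medskip\noindent\textbf{Rule (R2).} Factorise $zx=x_1g$ and $zx'=x_1'g'$, with $g,g'\in C$ and $x_1,x_1'$ frames of width~$1$. Use the same factorisation twice if $x=x'$. Then $za=x_1(gc)y^*$ and $zb=x_1'(g'c')y'^*$. We have $g'c\rkq1g'c'$ and $(y,y')\in\wE_{gc}$, so it remains to prove that
\[
gc\rkq1g'c\qquad\text{and}\qquad(x_1,x_1')\in E_{gc}.
\]
This is trivial if $x=x'$. It also holds if $c\in V$, since $V$ is then an ideal and a single class. Otherwise $c\in U$ and $\ol x=\ol{x'}$, so $xs=x's$. Multiplying by $z$ gives $x_1(gs)=x_1'(g's)$, whence $\ol{x_1}=\ol{x_1'}$ and $gs=g's$. The first equation gives $(x_1,x_1')\in E_{gc}$, as $gc\in U$. The second says that $g=g'$ or $\{g,g'\}=\{t^{k+1},t^ks\}$ for some $k$. Since $c\in K^+$, it follows that $gc\rkq1g'c$.

\medskip\noindent\textbf{Rule (R3).} Write $g=t^i\pi$, $g'=t^j\tau$ and $w=zx\in\Ptw{n,q}$, so that
\[
za=t^iw\pi y^*\qquad\text{and}\qquad zb=t^jw\tau y^*.
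\]
If $\rank w=q$, then $w=x_1g_1$ with $x_1$ a standard frame and $g_1\in G_q$, and (R3) applies again. So let $\rank w<q$.
\begin{itemize}[itemsep=1pt]
\item Suppose $\pi=\tau$, and let $e=w\pi y^*$ have rank $r$. Then $(i,j)\in\theta_q\subseteq\theta_r$, so $za=t^ie$ and $zb=t^je$ are related by (R2) or (R3).
\item Suppose $\pi\neq\tau$ and $q\geq3$. Then $i,j\in Z_{q-1}$ by (S2), so $za,zb\in I$.
\item Suppose $\pi\neq\tau$ and $q=2$. Write $w=x_1cu^*$ with $c\in C$ and $u\in\{u_0,u_1,u_2\}$. Then $za=x_1(t^ic)(y\pi u)^*$ and $zb=x_1(t^jc)(y\tau u)^*$. Both set partitions of $\{1,2\}$ are invariant under $\Sy_2$, so $\ol{y\pi u}=\ol{y\tau u}$. By (S2) we have $t^ic\rkq1t^jc$ and $t^ic\in\wU$, so (R2) applies.\qedhere
\end{itemize}
\end{proof}

\section{Every congruence comes from a local system}\label{sec:II}

Throughout this section $\sigma$ is a congruence on $\Ptw n$. We extend it to all diagrams in Subsection~\ref{sub:ext}, treat low and high ranks in Subsections \ref{sub:low} and \ref{sub:high}, and assemble the results in Subsection \ref{sub:end}.

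\subsection{The local data of a congruence}\label{sub:ext}

For any $k,l\geq1$ and $a,b\in\Ptw{k,l}$, define
\[
a\sim b\quad\Longleftrightarrow\quad(zaw,zbw)\in\sigma\text{ for all }z\in\Ptw{n,k}\text{ and }w\in\Ptw{l,n}.
\]
This is an equivalence on each $\Ptw{k,l}$, it is compatible with all products, and it agrees with $\sigma$ on $\Ptw n$. We do not assume that $k,l\leq n$, and for this reason small values of $n$ need no separate treatment.

Call a diagram $a$ \emph{null} if $zaw\sim z'aw'$ whenever these two products are defined and parallel. Any multiple of a null diagram is null, and so is any diagram related to a null one. Two parallel null diagrams $a,b$ are related, since $a\sim awb\sim b$ for any $w$ of the appropriate size.

Let $\kappa_1$ be the restriction of $\sim$ to $C$, and put
\[
U=\{c\in C:u_1c\sim u_2c\},\qquad V=\{c\in C:u_1c\sim u_0c\}.
\]
Define $\wU$ and $\wV$ dually, and define $E_c$ and $\wE_c$ by \eqref{eq:E}. For $q\geq2$, let $\kappa_q$ be the restriction of $\sim$ to $G_q$, and let $Z_q=\{i:t^i\id_q\text{ is null}\}$. Finally, define $\theta_q$, $Z_0$ and $Z_1$ by the formulas in Definition \ref{de:sys}.

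\subsection{Ranks $0$ and $1$}\label{sub:low}

\begin{lemma}\label{la:low}
\begin{parts}
\item We have $U,\wU\in\{K,K^+\}$ and $V,\wV\in\{\varnothing,O\}$.
\item For $c\in C$ and parallel frames $x,x'$ of width $1$, we have $xc\sim x'c$ if and only if $(x,x')\in E_c$.
\item Parallel diagrams of rank at most $1$ are $\sim$-related if and only if they satisfy \textup{(R2)}.
\end{parts}
\end{lemma}

\begin{proof}
(i) The sets $U$ and $V$ are saturated. If $u_1c\sim u_0c$, the transposition gives $u_2c\sim u_0c$, so $V\subseteq U$. From $u_1s=u_2s$ we get $K\subseteq U$. Left multiplication by $u_1^*$ and \eqref{eq:u} show that $tc\sim sc$ for $c\in U$, and $tc\sim c$ for $c\in V$. Hence $K\subseteq U\subseteq K^+$ and $V\subseteq O$. Now apply Lemma \ref{la:K} and duality.

(ii) Let $A$ be the marked block of $x$, and $B$ any other block. Let $w$ be the frame of width $2$ with $\ol w=\ol x$ and marked blocks $A,B$. Then $wu_1=x$, while $wu_2$ is obtained from $x$ by moving the mark to $B$, and $wu_0$ by merging $B$ into $A$. So if $c\in U$, the mark can be moved without changing the class of $xc$. If $c\in V$, repeated merging gives $xc\sim vc$ for every $x$. This proves the backward implication.

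Conversely, let $xc\sim x'c$ with $x\neq x'$. If $\ol x=\ol{x'}$, let $B$ be the marked block of $x'$. If $\ol x\neq\ol{x'}$, we may assume by symmetry that some block of $\ol{x'}$ meets two blocks of $\ol x$; let $B$ be one of these two that is not marked in $x$. Let $f$ give colour $2$ to $B$, and colour $1$ to everything else. Then $fx=u_1$, while $fx'$ is $u_2$ in the first case and $u_0$ in the second. So $c\in U$ or $c\in V$, respectively.

(iii) Suppose $xcy^*\sim x'c'y'^*$. Multiplying by $v^*$ on the left, by $v$ on the right, or by both, we obtain
\[
c\sim c',\qquad xc\sim x'c,\qquad cy^*\sim cy'^*.
\]
Conversely, these three relations give $xcy^*\sim x'cy^*\sim x'cy'^*\sim x'c'y'^*$. By (ii) and its dual, they are the conditions in (R2).
\end{proof}

\begin{lemma}\label{la:null}
A diagram $t^i\alpha$ is null if and only if $i\in Z_{\rank\alpha}$.
\end{lemma}

\begin{proof}
Frames have left inverses, so $xgy^*$ is null if and only if $g$ is. This settles ranks $q\geq2$, and it remains to show that $c\in C$ is null if and only if $c\in V\cap\wV$. The forward implication is immediate. If $c\in V\cap\wV$, then every product $zcw$ has rank at most $1$, and its core is a multiple of $c$. So this core lies in the single class $O=V=\wV$, and Lemma \ref{la:low}(iii) relates any two parallel such products.
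\end{proof}

\subsection{Ranks $q\geq2$}\label{sub:high}

\begin{lemma}\label{la:central}
If $q\geq2$ and $t^i\id_q$ is related to a diagram of rank less than $q$, then $t^i\id_q$ is null.
\end{lemma}

\begin{proof}
Let $t^i\sim t^j\gamma$ with $\rank\gamma<q$, and put $T=\{z\in\Ptw q:t^iz\sim t^i\}$. As $t^i$ is central, $T$ is a submonoid, and is closed under conjugation by $\Sy_q$. It contains every $z$ with $z\gamma=\gamma$, since then $t^iz\sim t^jz\gamma=t^j\gamma\sim t^i$.

For $h\neq k$, let $\varepsilon_{hk}$ be obtained from $\id_q$ by merging the blocks of $h$ and $k$. If two upper vertices $h,k$ share a block of $\gamma$, let $z=\varepsilon_{hk}$. If not, then some $\{h\}$ is a block of $\gamma$, because $\rank\gamma<q$. In this case choose any $k\neq h$, and obtain $z$ from $\varepsilon_{hk}$ by making the upper vertex $h$ a singleton. In both cases $z\gamma=\gamma$ and $z\varepsilon_{hk}=z$. So $z\in T$, and
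\[
t^i\varepsilon_{hk}\sim t^iz\varepsilon_{hk}=t^iz\sim t^i.
\]
Thus $T$ contains $\varepsilon_{hk}$, all of its conjugates, and the product $\varepsilon_{12}\varepsilon_{23}\cdots\varepsilon_{q-1,q}=vv^*$. That is, $t^i\id_q\sim vt^iv^*$.

Multiply on the right by a frame $x\in\Pa_{q,1}$ with $\ol x\neq\ol v$. This gives $xt^i\sim vt^i$, so $t^i\in V$ by Lemma \ref{la:low}(ii). Dually, $t^i\in\wV$. By Lemma \ref{la:null}, $vt^iv^*$ is null, and hence so is $t^i\id_q$.
\end{proof}

\begin{lemma}\label{la:sep}
Let $a\sim b$, where $\rank a=q\geq2$ and $\rank b\leq q$. Then either $a$ and $b$ have the same rank and the same standard frames, or both are null.
\end{lemma}

\begin{proof}
Assume that the first alternative fails, and write $a=x(t^i\pi)y^*$. We may suppose that some colouring $f$ fits $x$ and has $\rank(fb)<q$. Indeed, if $\rank b<q$ then any fitting colouring will do. If $\rank b=q$, then by duality we may assume that the left frames of $a$ and $b$ differ. Lemma \ref{la:colour} provides a colouring that fits exactly one of them, and we interchange $a$ and $b$ if necessary.

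Now $fx\pi$ is a permutation and $y^*$ has a right inverse. Multiplying $fa\sim fb$ on the right by suitable diagrams therefore relates $t^i\id_q$ to a diagram of rank less than $q$. By Lemma \ref{la:central}, $t^i\id_q$ is null. So its multiple $a$ is null, and so is $b$.
\end{proof}

\subsection{The completion of the proof of Theorem \ref{thm:local}}\label{sub:end}

\begin{prop}\label{pr:II}
The data of Subsection \ref{sub:ext}, for $q\leq n$, form a local system $\Sigma$, and $\sigma=\sigma_\Sigma$.
\end{prop}

\begin{proof}
The components have the required form by Lemma \ref{la:low}(i), and because the null elements of $G_q$ form an ideal that is empty or a class. Let $2\leq q\leq n$. For a frame $x\in\Pa_{q,q-1}$ with left inverse $f$ we have $f(t^i\id_q)x=t^i\id_{q-1}$. Together with Lemma \ref{la:null}, this gives (S1).

For (S2), let $t^i\pi\sim t^j\tau$ with $\pi\neq\tau$. If $q\geq3$, choose $h$ with $h\pi^{-1}\neq h\tau^{-1}$. Let $x\in\Pa_{q,q-1}$ be a frame for which $\ol x$ consists of singletons, with $\{h\}$ unmarked. The related diagrams $t^i\pi x$ and $t^j\tau x$ have rank $q-1\geq2$, and their left frames have different unmarked blocks. So they are null by Lemma \ref{la:sep}, and $i\in Z_{q-1}$. If $q=2$, multiplying by $u_0^*$ on the left and $u_0$ on the right gives $(i,j)\in\theta_1$. Therefore $\pi u_1t^i\sim\tau u_1t^j\sim\tau u_1t^i$. As $\{\pi u_1,\tau u_1\}=\{u_1,u_2\}$, we get $t^i\in U$, and dually $t^i\in\wU$.

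By Lemma \ref{la:null}, $I$ is the set of null elements of $\Ptw n$, so the pairs in (R1) belong to $\sigma$. On elements of rank at most $1$, $\sigma$ is given by (R2), by Lemma \ref{la:low}(iii). On pairs with the same standard frames of width $q\geq2$ it is given by (R3), as frames have left inverses. Every other pair in $\sigma$ satisfies (R1), by Lemma \ref{la:sep}.
\end{proof}

\section{From local systems to C-pairs}\label{sec:dict}

We list the congruences on $C$ in Subsection \ref{sub:congC}, and those on $G_q$ in Subsection \ref{sub:congG}. Substituting these lists into Theorem \ref{thm:local} yields Theorem \ref{thm:main}, as we show in Subsection \ref{sub:final}.

\subsection{Congruences on $C$}\label{sub:congC}

A congruence $\kappa$ on $C$ is determined by the congruences $\theta_0\supseteq\theta_1$ on $\N$ from Definition \ref{de:sys}, together with its \emph{links}: the pairs $(i,j)$ with $t^is\rk t^j$. Write $m=\min\theta_0$, $l=\min\theta_1$, and
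\[
W=\{(i,j):i\geq m,\ j\geq l,\ (i+1,j)\in\theta_0\}.
\]

\begin{lemma}\label{la:congC}
Given congruences $\theta_0\supseteq\theta_1$ on $\N$, the possible sets of links are precisely:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=10mm,itemsep=1pt]
\item $\varnothing$;
\item $W$, if $\per\theta_0=\per\theta_1<\infty$;
\item $W\cup\{(i,i+1):p\leq i<m\}$ with $0\leq p<m$, if $\per\theta_0=\per\theta_1$ and $l=m+1$ (this includes $l=m=\infty$, when $W=\varnothing$);
\item $W\cup\{(m-1,l-1)\}$, if $\per\theta_0=\per\theta_1=d<\infty$, $l-1>m>0$ and $l-1\equiv m\pmod d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(i,j)$ be a link. Multiplication by $s$ gives $(i+1,j)\in\theta_0$. Multiplication by $t^k$ shows that $(i+k,j+k)$ is a link, so
\[
(i+k,i+k')\in\theta_0\quad\Longleftrightarrow\quad(j+k,j+k')\in\theta_1\qquad\text{for all }k,k'\in\N.
\]
Hence the periods agree, and $\max(m-i,0)=\max(l-j,0)$. So either $(i,j)\in W$, or else $i<m$, $j<l$ and $m-i=l-j$. In the second case, if $j=i+1$ then $l=m+1$. If $j\neq i+1$, then $(i+1,j)\in\theta_0$ forces $i+1,j\geq m$; so $(i,j)=(m-1,l-1)$, and the conditions in (d) hold. When the common period $d$ is finite, the links $(i+k,j+k)$ for large $k$ cover all residues modulo $d$, so every pair in $W$ is a link. As links are closed under adding $(1,1)$, the list is complete.

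Conversely, each listed set matches some $\theta_0$-classes bijectively with some $\theta_1$-classes, and so defines an equivalence on $C$. This is compatible with $t$, since the set is closed under adding $(1,1)$. It is compatible with $s$, since $\theta_1\subseteq\theta_0$ and each listed pair has $(i+1,j)\in\theta_0$.
\end{proof}

The ideals of Subsection \ref{sub:C} can be read off from this list. First, $K$ consists of $sC$ and the powers $t^j$ that occur in links, and $t^j\in K^+$ if and only if $(j,j+1)$ is a link. Therefore
\begin{equation}\label{eq:gap}
K^+\setminus K=\begin{cases}\{t^{l-1}\}&\text{in case (b) with $l>m$,}\\ \{t^p\}&\text{in case (c),}\\ \varnothing&\text{otherwise.}\end{cases}
\end{equation}
Next, $t^is\in O$ if and only if $(i,i+1)\in\theta_0$. Since $O\subseteq K$ is saturated, it is non-empty exactly when $\per\theta_0=1$. It then consists of the $t^is$ with $i\geq m$, together with the $t^j$ with $j\geq l$ in cases (b)--(d).

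\subsection{Congruences on $G_q$}\label{sub:congG}

\begin{lemma}\label{la:congG}
Let $q\geq2$, let $\theta$ be a congruence on $\N$ with minimum $m$, and let $N_0\leq N_1\leq\cdots$ be normal subgroups of $\Sy_q$, constant from position $m$ on.
\begin{parts}
\item The pairs $(t^i\pi,t^j\tau)$ with $(i,j)\in\theta$ and $\pi^{-1}\tau\in N_i$ form a congruence on $G_q$.
\item If $\theta=(m,m+2d)^\sharp$ and $N_m=\Al_q$, a second congruence is obtained by adding the pairs with $(i,j)\in(m,m+d)^\sharp\setminus\theta$ and $\pi^{-1}\tau$ odd.
\end{parts}
Every congruence on $G_q$ arises from \textup{(i)} or \textup{(ii)}; we call it \emph{ordinary} or \emph{exceptional} accordingly.
\end{lemma}

\begin{proof}
Part (i) is clear. The relation in (ii) differs from that in (i) only on the ideal $\{t^i\pi:i\geq m\}$. There it is the kernel of the homomorphism $G_q\to\mathbb Z/2d\mathbb Z$ that sends $t$ to $1$ and each transposition to $d$. So it is a congruence too.

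Now let $\kappa$ be any congruence on $G_q$. The normal subgroups $N_i=\{\pi:t^i\rk t^i\pi\}$ form an increasing chain, and $\theta'=\{(i,j):t^i\rk t^j\pi\text{ for some }\pi\}$ is a congruence on $\N$. If $t^i\rk t^j\pi$, then $N_i$ and $N_j$ are both the stabiliser of this class under right multiplication by $\Sy_q$. If $\theta'$ is trivial, then $\kappa$ is ordinary. Otherwise $\theta'=(m,m+d)^\sharp$, the chain has a constant value $N$ from position $m$ on, and $t^m\rk t^{m+d}\pi$ for some $\pi$. Iterating this relation gives
\[
t^i\rk t^{i+kd}\tau\quad\Longleftrightarrow\quad\tau\in\pi^kN\qquad\text{for }i\geq m\text{ and }k\geq0.
\]
If $\pi\in N$, then $\kappa$ is ordinary, with $\theta=\theta'$. If not, conjugating $t^m\rk t^{m+d}\pi$ shows that $\pi N$ is a non-trivial central element of $\Sy_q/N$. The non-trivial quotients of $\Sy_q$ other than $\Sy_q/\Al_q$ are symmetric groups of degree at least $3$, which have trivial centre. So $N=\Al_q$, $\pi$ is odd, and $\kappa$ is exceptional.
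\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}\label{sub:final}

Given the components of a local system $\Sigma$, let $\Theta=(\theta_0,\dots,\theta_n)$, and define $M$ as follows. For $q\geq2$, put $M_{qi}=R$ if $i\in Z_q$; otherwise $M_{qi}$ is the subgroup $N_i$ belonging to $\kappa_q$. The entries $M_{1i}$ and $M_{0i}$ are the \emph{symbols} of $t^i$ and $t^is$, where the symbol of $c\in C$ is:
\begin{itemize}[itemsep=1pt]
\item $R$, $\lambda$ or $\rho$, if $c$ lies in both of $V,\wV$, in $V$ only, or in $\wV$ only;
\item otherwise $\mu$, $\mudown$, $\muup$ or $\Delta$, if $c$ lies in both of $U,\wU$, in $U$ only, in $\wU$ only, or in neither;
\end{itemize}
except that an element $t^is$ occurring in no link receives $\Delta$ in place of $\mu$. Symbols are constant on $\kappa_1$-classes. We first check that the pairs $(\Theta,M)$ obtained are exactly the C-pairs, and then compare the relations.

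\medskip\noindent\textbf{Step 1: the rows.} Use Lemma \ref{la:congC} and the descriptions of $K$, $K^+$ and $O$ that follow it. Case (a) gives RT1 if $V=\wV=\varnothing$, and RT3 otherwise. Case (b) gives RT4 if $l=m$, and RT6 if $l>m$. Case (c) gives RT2 if $m=\infty$, and RT5 otherwise. Case (d) gives RT7. The four choices of $(U,\wU)$ are the four values of $\zeta$, at the position shown in \eqref{eq:gap}, and the choices of $(V,\wV)$ are the values of $\xi$. Thus the rows that arise are exactly those of Table \ref{tab:RT}.

Let $q\geq2$. If $Z_q=\varnothing$, Lemma \ref{la:congG} gives exactly the rows of types RT8 and RT9. A non-empty $Z_q$ satisfies Definition \ref{de:sys} precisely when $\per\theta_q=1$, $Z_q=\{m_q,m_q+1,\dots\}$ and $N_{m_q}=\Sy_q$. This gives exactly the rows of type RT10.

\medskip\noindent\textbf{Step 2: the conditions between rows.} Condition (S1) says that $\Theta$ is a chain and that (V2) holds. Assume this, and note that
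\[
M_{q-1,i}\in\{\mu,\lambda,\rho,R\}\quad\Longleftrightarrow\quad\begin{cases}i\in Z_{q-1}&\text{if }q\geq3,\\ t^i\in U\cap\wU&\text{if }q=2.\end{cases}
\]
For the pairs in Lemma \ref{la:congG}(i), condition (S2) says that this holds whenever $N_i$ is non-trivial. For $i\in Z_q$ that follows from (V2), and for $i\notin Z_q$ it is (V1). Now consider the extra pairs in Lemma \ref{la:congG}(ii). If $q\geq3$, they satisfy (S2) by (V1), since $\Al_q$ is non-trivial. If $q=2$, they satisfy (S2) if and only if $\thx_2\subseteq\theta_1$ and $t^{m_2}\in U\cap\wU$. These are the extra requirements in Definition \ref{de:exc}.

So every local system gives a C-pair, and every C-pair comes from a local system in which $\kappa_2,\dots,\kappa_n$ are ordinary. Moreover, $\kappa_q$ can instead be taken exceptional precisely when row $q$ is exceptional.

\medskip\noindent\textbf{Step 3: the relations.} Rule (R1) is the clause for $R$ in Definition \ref{de:cg}. Outside $I$, Lemmas \ref{la:fact}(i) and \ref{la:congG} turn (R3) into the clauses for $\Delta$ and $N$ in rows $q\geq2$, together with the extra pairs of Definition \ref{de:exc} when $\kappa_q$ is exceptional.

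It remains to compare (R2) with Definition \ref{de:cg} for elements $t^i\alpha=xcy^*$ and $t^j\beta=x'c'y'^*$ of ranks $q\leq r\leq1$. Both relations require $c$ and $c'$ to have the same symbol, so assume that they do. By \eqref{eq:E} and Lemma \ref{la:fact}(ii), the conditions on frames in (R2) are then exactly the conditions on $\alpha$ and $\beta$ in Definition \ref{de:cg}. We must check that $c\rkq1c'$ matches the conditions on $i$ and $j$.
\begin{itemize}[itemsep=1pt]
\item For $R$, $\lambda$ and $\rho$ we have $c,c'\in O$. For $\mudown$ and $\muup$ we have $c,c'\in K^+\setminus K$. So $c\rkq1c'$ holds automatically, by Lemma \ref{la:K}.
\item For $\Delta$ and $\mu$ with $q=r$, the relation $c\rkq1c'$ means $(i,j)\in\theta_q$. For $\Delta$ with $q\neq r$ neither relation holds, since an element with symbol $\Delta$ occurs in no link.
\item For $\mu$ with $q=0$ and $r=1$, we need $(i,j)$ to be a link if and only if $(i+1,j)\in\theta_0$ and $[\,i<m\Leftrightarrow j<l\,]$. Every link has these properties, by Lemma \ref{la:congC}. Conversely, assume them. As $t^is$ has symbol $\mu$, it occurs in some link. If $i\geq m$, then $(i,j)\in W$ is a link. If $i<m$, we are in case (c) or (d). In (c) we have $i\geq p$ and $i+1,j\leq m$, which forces $j=i+1$. In (d) the shape of RT7 forces $(i,j)=(m-1,l-1)$. Either way $(i,j)$ is a link.
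\end{itemize}
Thus $\sigma_\Sigma=\cg(\Theta,M)$ if $\kappa_2,\dots,\kappa_n$ are all ordinary, and $\sigma_\Sigma=\cgx(\Theta,M)$ otherwise. Theorem \ref{thm:main} now follows from Theorem \ref{thm:local}.\qed

\section{The inclusion ordering in terms of local systems}\label{sec:incl}

In terms of C-pairs, the inclusion ordering involves several side conditions, which are worked out in \cite[Theorem 6.5]{ER}. None are needed for local systems.

\begin{cor}\label{co:incl}
Let $n\geq2$, and let $\Sigma$ and $\Sigma'$ be local systems. Then $\sigma_\Sigma\subseteq\sigma_{\Sigma'}$ if and only if each component of $\Sigma$ is contained in the corresponding component of $\Sigma'$. In particular, $\Sigma\mapsto\sigma_\Sigma$ is a bijection from local systems to congruences.
\end{cor}

\begin{proof}
Enlarging the components can only add pairs in (R1)--(R3). For the converse, we show that membership of each component is equivalent to membership of a specific pair in $\sigma_\Sigma$. Note that a pair in (R1) also satisfies (R2) if its ranks are at most $1$, and (R3) if it has the same frames of width at least $2$.

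Thus $g\rkq qg'$ if and only if $(xgx^*,xg'x^*)\in\sigma_\Sigma$, for a fixed standard frame $x\in\Pa_{n,q}$. As $n\geq2$, there are frames $x,x',x''\in\Pa_{n,1}$ with $x\neq x'$ and $\ol x=\ol{x'}\neq\ol{x''}$. Then $c\in U$ if and only if $(xcx^*,x'cx^*)\in\sigma_\Sigma$, and $c\in V$ if and only if $(xcx^*,x''cx^*)\in\sigma_\Sigma$. The sets $\wU$ and $\wV$ are dual. Finally, for $\alpha\in\Pa_{n,n}$ of rank $q\geq2$, we have $i\in Z_q$ if and only if $(t^i\alpha,t^i\wh\alpha)\in\sigma_\Sigma$.
\end{proof}

\end{document}
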